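# Optimality of Reflow Limits under Conditions on the Marginals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reflow with minibatch optimal transport of batch size $N$ generates a sequence of couplings between a latent and a target distribution. Chambolle and Hertrich showed that its limit points are $N$-cyclically monotone. Under a gradient constraint, they showed that its fixed points are optimal if the interpolating density has a locally integrable reciprocal. This condition involves the unknown fixed point, and we replace it by conditions on the marginals. If the latent density is positive on a convex set, both densities are continuous almost everywhere and $N\ge N_0(d)$, then the optimal plan is the only fixed point. The support of the target is arbitrary. The proof rests on a Sobolev estimate for $N$-cyclically monotone maps. For discrete targets, and more generally for purely 2-unrectifiable ones, the whole sequence converges to the optimal plan for every $N\ge2$. For arbitrary marginals, we bound the excess cost of the limit points with the sharp dimension-free factor $2/N$.

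## 1 Introduction

Flow-based generative models carry a simple latent distribution $\mu_0$, typically a Gaussian, to a target distribution $\mu_1$. Throughout, $\mu_0,\mu_1\in\mathcal P_2(\mathbb R^d)$, and $\Gamma(\mu_0,\mu_1)$ is the set of their couplings. For a coupling $\gamma$, let $\mu_t$ be the law of $(1-t)x+ty$ under $\gamma$. Rectified flows [LGL23], or flow matching [LCBNL23], obtain a velocity field by minimizing
$$
\mathcal L(w_t|\gamma)=\int_0^1\!\!\int\|w_t((1-t)x+ty)-y+x\|^2\,d\gamma(x,y)\,dt. \tag{1}
$$
The endpoints of the resulting trajectories form a new coupling. Repeating this step is called reflow.

Liu [L22] proposed to restrict (1) to gradient fields in order to reach optimal transport. The counterexamples in [HCD25] show that this needs assumptions on the support of $\mu_t$, and full support is also assumed in the recent exactness result [ZHYL26]. A second technique, minibatch OT [PBDALC23, TFMH24], re-pairs batches of $N$ samples optimally. The behavior of one such step as $N\to\infty$ is studied in [BDN26, J26].

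The closest work to ours is that of Chambolle and Hertrich [CH26], who alternate the two techniques with $N$ fixed. They prove that limit points are $N$-cyclically monotone [CH26, Thm 11]. With the gradient constraint and bounded densities, they prove that a fixed point is optimal if $1/\mu_t\in L^1_{\rm loc}(\mathbb R^d)$ for some $t\in(0,1)$ [CH26, Thm 16]. This condition cannot be checked without knowing the fixed point, and it can fail for the optimal plan itself. They leave open the search for verifiable conditions, and suggest extending Caffarelli's Hölder theory for monotone maps [C97] when $N$ is large.

**Outline and Contributions.** Section 2 recalls the iterations and reduces optimality to a pointwise condition on the derivative of the transport map.

Section 3 treats limit points, with or without the gradient constraint. We bound their excess cost for arbitrary marginals (Theorem 5). For a class of singular targets that includes all empirical measures, we prove that the iterates converge to the optimal plan for every $N\ge2$ (Theorem 7).

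Section 4 contains the main result, Theorem 8. For $N\ge N_0(d)$, it gives optimality of fixed points with no assumption on $\mu_t$. Its main ingredient is a $W^{1,p}$ estimate for $N$-cyclically monotone maps (Theorem 12). For all $N\geq 2$, we also prove a local version of the support criterion which contains [CH26, Thm 16].

Section 5 shows that the factor $2/N$ is sharp, and that Theorem 8 fails for $N=2$, without continuity, or with connectedness in place of convexity. Section 6 states what remains open. The technical proofs are in the appendix.

## 2 Monotone Couplings

We write $\|\cdot\|$ for the Euclidean and the operator norm, $|E|$ for Lebesgue measure, and $B_r$ for the open ball of radius $r$ about the origin. The transport cost is $\mathcal C(\gamma)=\int\|x-y\|^2d\gamma$. The set $\Gamma(\mu_0,\mu_1)$ is weakly compact. On it, weak and $W_2$ convergence agree, and $\mathcal C$ is continuous.

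### 2.1 The Iterations

We use the definitions of [CH26]. Draw $N\ge2$ independent pairs from $\gamma$ and re-pair them by a cost-minimizing permutation, with ties broken by a fixed Borel rule. Then $\mathcal F_N(\gamma)$ is the law of a uniformly chosen new pair.

Let $\mathrm T_\mu$ be the closure of $\{\nabla\varphi:\varphi\in C_c^\infty(\mathbb R^d)\}$ in $L^2(\mu)$. Let $v_t$ and $v_t^p$ minimize (1) over $L^2(\mu_t)$ and over $\mathrm T_{\mu_t}$, respectively, and put
$$
\mathcal L_p(\gamma)=\mathcal L(v_t^p|\gamma)=\int_0^1\inf_{\varphi\in C_c^\infty}\int\|\nabla\varphi((1-t)x+ty)-y+x\|^2\,d\gamma\,dt .
$$
Consider the probability measures $\Lambda$ on absolutely continuous curves which have time marginals $\mu_t$ and are concentrated on solutions of $\dot\lambda=v_t(\lambda)$. They exist by [AGS08, Thm 8.2.1]. The laws of $(\lambda(0),\lambda(1))$ under these measures form the set $\mathcal R(\gamma)$. Using $v_t^p$ instead of $v_t$ gives $\mathcal R_p(\gamma)$. The two iterations are
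$$
\text{Algorithm 1: }\ \gamma_{n+1}\in\mathcal R(\mathcal F_N(\gamma_n)),\qquad\quad \text{Algorithm 2: }\ \gamma_{n+1}\in\mathcal R_p(\mathcal F_N(\gamma_n)).
$$
A *fixed point* is a coupling with $\gamma\in\mathcal R_p(\mathcal F_N(\gamma))$. None of $\mathcal F_N,\mathcal R,\mathcal R_p$ increases the cost. For $\tilde\gamma\in\mathcal R_p(\gamma)$, Jensen's inequality along the curves and Pythagoras' theorem give
$$
\mathcal C(\tilde\gamma)\le\int_0^1\|v_t^p\|^2_{L^2(\mu_t)}\,dt=\mathcal C(\gamma)-\mathcal L_p(\gamma). \tag{2}
$$

A set is *$N$-cyclically monotone* if any $N$ of its points $(x_i,y_i)$, with repetitions allowed, satisfy $\sum_i\langle y_i,x_i-x_{i+1}\rangle\ge0$, where $x_{N+1}=x_1$. Equivalently, no permutation of $N$ of its pairs lowers their cost. For $N=2$ we say *monotone*. We apply these terms to couplings through their supports and to maps through their graphs.

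The next lemma is due to [CH26]. We include the short proof.

**Lemma 1.**

(i) If $\mathcal C(\gamma_{n+1})\le\mathcal C(\mathcal F_N(\gamma_n))$ for all $n$, then every limit point of $(\gamma_n)_n$ is $N$-cyclically monotone. This covers both algorithms and the iteration of $\mathcal F_N$ alone.

(ii) Every fixed point $\gamma$ is $N$-cyclically monotone and satisfies $\mathcal L_p(\gamma)=0$.

(iii) If $\mathcal F_N(\gamma)=\gamma$ and $\mathcal L_p(\gamma)=0$, then both algorithms admit the constant sequence $\gamma$.

*Proof.* (i) We have $\mathcal C(\gamma)-\mathcal C(\mathcal F_N(\gamma))=\int G\,d\gamma^{\otimes N}$, where the average gain $G\ge0$ from re-pairing a batch is continuous. These quantities are summable along the sequence. By lower semicontinuity, $G$ vanishes on $(\operatorname{supp}\gamma)^N$ for every limit point $\gamma$.

(ii) The first claim follows from (i). Moreover, the inequality (2), applied to $\mathcal F_N(\gamma)$, must be an equality. Hence $\Lambda$-a.e. curve is a segment of constant speed. So $\gamma$ has the same interpolants $\mu_t$ as $\mathcal F_N(\gamma)$, and $y-x=v_t^p((1-t)x+ty)$ holds $dt\otimes\gamma$-a.e. with $v_t^p\in\mathrm T_{\mu_t}$.

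(iii) Here $v_t=v_t^p$, and the segments from $x$ to $y$, distributed according to $\gamma$, give an admissible $\Lambda$. ∎

### 2.2 Properties of $N$-cyclically Monotone Maps

Our standing condition on the latent distribution is the following.

**(A)** There is an open convex set $\Omega$ such that $\mu_0$ has a density which is positive a.e. on $\Omega$ and zero outside.

Under (A), there is a unique optimal plan $\gamma^*$, and it is induced by the gradient of a convex function.

We use these facts on a maximal monotone operator $\bar u$ on $\mathbb R^d$, see [AA99].

- The closure of its domain is convex. On the interior of this closure, $\bar u$ is nonempty-valued and locally bounded, and a.e. single-valued and differentiable.
- On that interior, every selection $u$ lies in $BV_{\rm loc}$, and $Du=\nabla u\,dx+D^su$ has positive semidefinite symmetric part.
- For $t\in(0,1)$, the map $(x,y)\mapsto(1-t)x+ty$ is a bi-Lipschitz bijection from the graph of $\bar u$ onto $\mathbb R^d$.

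Suppose that (A) holds and that $\gamma$ is $N$-cyclically monotone. The closed set $\operatorname{supp}\gamma$ projects onto a dense subset of $\Omega$. By local boundedness, it has a nonempty compact section over every point of $\Omega$. A Borel selection gives an $N$-cyclically monotone map $u:\Omega\to\mathbb R^d$ with $\gamma=(\mathrm{Id},u)_\#\mu_0$. We call $u$ *the map of $\gamma$*.

**Lemma 2.** For a monotone map $u$ on an open convex set, $D^su$ is symmetric and positive semidefinite. Under (A), a monotone coupling is optimal if and only if its map $u$ has a symmetric derivative $\nabla u$ a.e.

*Proof.* The symmetric part of $a\otimes b$ has the eigenvalue $\frac12(\langle a,b\rangle-\|a\|\|b\|)$ when $d\geq2$. Therefore,
$$
\text{a matrix of rank at most one with positive semidefinite symmetric part is symmetric.} \tag{3}
$$
By Alberti's theorem [A93], the density of $D^su$ with respect to $|D^su|$ has rank one. This proves the first claim.

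If $\nabla u$ is symmetric a.e., then $Du$ is symmetric and positive semidefinite on the convex set $\Omega$. So $u$ is a.e. the gradient of a convex function, and the coupling is optimal. The converse follows from Brenier's theorem. ∎

The next estimate goes back to Asplund [As70].

**Lemma 3.** Let $u$ be $N$-cyclically monotone with $N\ge3$, and differentiable at $x$ with $\det\nabla u(x)\ne0$. Write $\nabla u(x)=S+K$ with $S$ symmetric and $K$ skew. Then $S$ is positive definite and $\|S^{-1/2}KS^{-1/2}\|\le\tan(\pi/N)$.

*Proof.* By blow-up, the linear map $S+K$ is $N$-cyclically monotone. Testing with the points $a\cos\frac{2\pi j}N+b\sin\frac{2\pi j}N$ gives
$$
N\sin^2\tfrac\pi N\,\big(\langle Sa,a\rangle+\langle Sb,b\rangle\big)-N\sin\tfrac{2\pi}N\,\langle Ka,b\rangle\ge0 .
$$
Thus $2\langle Ka,b\rangle\le\tan(\pi/N)\,(\langle Sa,a\rangle+\langle Sb,b\rangle)$ for all $a,b$. If $Sa=0$, scaling $a$ shows that $Ka=0$, so $a=0$. The norm bound follows. ∎

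**Lemma 4.** Let $u$ and $u_n$ be monotone maps on an open convex set $U$.

(i) If $\bar B_s\subset U$ and $\|u-\mathrm{Id}\|\le\kappa$ on $\bar B_s$, then $\|u\|\ge s-\kappa$ on $U\setminus B_s$.

(ii) Let $u$ be differentiable at $x$. If a measure $\nu$ satisfies $\nu\ge a\,dx$ near $x$ and $u_\#\nu\le b\,dy$ near $u(x)$, then $\det\nabla u(x)\ge a/b$.

(iii) If $u_n\to u$ a.e., $g$ is continuous and $\|u-g\|\le\kappa$ a.e., then $\limsup_n\sup_Q\|u_n-g\|\le\kappa$ for every compact $Q\subset U$.

*Proof.* (i) For $\|x\|\ge s$ and $e=x/\|x\|$, monotonicity gives $\langle u(x),e\rangle\ge\langle u(se),e\rangle\ge s-\kappa$.

(ii) The set $u(B_r(x))$ lies in an $o(r)$-neighborhood of $u(x)+\nabla u(x)B_r$. Hence $a|B_r|\le b\,(|\det\nabla u(x)|+o(1))|B_r|$. The determinant is nonnegative by monotonicity.

(iii) Otherwise, along a subsequence, $z_n\to z\in Q$, and $u_n(z_n)-g(z_n)$ has length at least $\kappa'>\kappa$ and direction tending to some $e$. Choose $z'\neq z$ with $u_n(z')\to u(z')$ and $\|u(z')-g(z')\|\le\kappa$, such that $e'=(z'-z)/\|z'-z\|$ is close to $e$. Monotonicity gives
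$$
\langle u_n(z_n)-g(z_n),z'-z_n\rangle\le\langle u_n(z')-g(z_n),z'-z_n\rangle .
$$
In the limit, $\kappa'\langle e,e'\rangle\le\kappa+\|g(z')-g(z)\|$. This is false for $z'$ near $z$ and $e'$ near $e$. ∎

## 3 Reflow with Minibatch OT

The results of this section hold for both algorithms, every initial coupling and every $N\ge2$.

### 3.1 The Cost of Limit Points

**Theorem 5.** Let $\mu_0,\mu_1$ be arbitrary, and let $\gamma$ be a limit point of Algorithm 1 or 2. Then
$$
\mathcal C(\gamma)-W_2^2(\mu_0,\mu_1)\le\frac2N\Big(\mathcal C(\mu_0\otimes\mu_1)-W_2^2(\mu_0,\mu_1)\Big)\le\frac{4\sigma_0\sigma_1}{N},
$$
where $\sigma_i^2$ is the trace of the covariance of $\mu_i$. For each $N$, the factor $2/N$ is the best possible one that is independent of $d$.

*Proof.* By gluing $\gamma$ and an optimal plan alternately, construct pairs $(X_i,Y_i)\sim\gamma$ for $i\le N-1$ such that $(X_{i+1},Y_i)$ is optimally coupled for $i\le N-2$. Let $(X_N,Y_N)\sim\gamma$ be independent of them. By Lemma 1, almost surely
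$$
\sum_{i=1}^N\|X_i-Y_i\|^2\le\sum_{i=1}^{N-2}\|X_{i+1}-Y_i\|^2+\|X_N-Y_{N-1}\|^2+\|X_1-Y_N\|^2 .
$$
Taking expectations gives $N\mathcal C(\gamma)\le(N-2)W_2^2+2\,\mathcal C(\mu_0\otimes\mu_1)$. The second inequality is Cauchy–Schwarz, and sharpness is shown in Example 14. ∎

The alternating chain is the one used by Beiglböck [B15] to prove that cyclical monotonicity implies optimality. Here we close it with an independent pair. For finite assignment problems, $N$-cyclical monotonicity is studied as cycle stability in [JLQY26], and we make no claim that the order $1/N$ is new in that setting.

### 3.2 Convergence for Thin Targets

Call a Borel set $Z\subset\mathbb R^d$ *thin* if it is purely 2-unrectifiable, that is, $\mathcal H^2(Z\cap g(\mathbb R^2))=0$ for every Lipschitz map $g:\mathbb R^2\to\mathbb R^d$. Countable sets and sets of Hausdorff dimension less than two are thin. For $d=2$, so is every Borel null set.

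**Lemma 6.** If $u$ is a monotone Borel map on $\Omega$ and $Z$ is thin, then $\nabla u$ is symmetric a.e. on $u^{-1}(Z)$.

*Proof.* By (3), it suffices to show that $\operatorname{rank}\nabla u\le1$ a.e. on $u^{-1}(Z)$. Suppose not. The set of differentiability points is a countable union of measurable sets on which $u$ is Lipschitz [F69, 3.1.8]. So there are indices $i,j$ and a set $E\subset u^{-1}(Z)$ of positive measure on which $u$ is Lipschitz and $\partial_iu,\partial_ju$ are linearly independent.

By Fubini's theorem, some plane $\Pi$ parallel to $e_i,e_j$ meets $E$ in positive area. Let $g$ be a Lipschitz extension of $u|_{E\cap\Pi}$ to $\Pi$. Its derivative has rank two a.e. on $E\cap\Pi$. The area formula gives $\mathcal H^2(g(E\cap\Pi))>0$, although this set lies in $Z$. ∎

**Theorem 7.** Assume (A), and let $\mu_1$ be concentrated on a thin set. Then $\gamma^*$ is the only monotone coupling. Consequently, the iterates of Algorithm 1, and those of Algorithm 2, converge to $\gamma^*$ in $W_2$.

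*Proof.* The first claim follows from Lemmas 6 and 2. By Lemma 1, $\gamma^*$ is the only limit point, and compactness gives convergence. ∎

In particular, for a Gaussian latent distribution and an empirical target, batches of size two lead to the exact optimal plan. For finitely supported $\mu_1$, the first claim is essentially the theorem of Saks and Yu [SY05] from mechanism design; see also [AK14]. Alberti's theorem is what allows us to leave the case of finite range.

## 4 Reflow with Minibatch OT and Gradient Constraint

### 4.1 Fixed Points

Call $z$ a *regular point* of a measure if, near $z$, the measure has a density which is continuous and positive at $z$. We consider the following condition.

**(B)** $\mu_0$-a.e. point is regular for $\mu_0$. There is a thin set $Z$, possibly empty, such that $\mu_1$-a.e. point outside $Z$ is regular for $\mu_1$.

Condition (B) holds whenever both measures have densities that are continuous Lebesgue-a.e. For example, $\mu_0$ may be Gaussian, and $\mu_1$ may be a Gaussian mixture, a uniform distribution on disjoint balls, or a mixture of these with atoms. No global bounds on the densities are required.

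**Theorem 8.** For every $d$ there is $N_0(d)$ with the following property. Assume (A), (B) and $N\ge N_0(d)$. If $\eta_n\in\Gamma(\mu_0,\mu_1)$ are $N$-cyclically monotone and $\mathcal L_p(\eta_n)\to0$, then $\eta_n\to\gamma^*$. In particular, $\gamma^*$ is the unique fixed point of $\mathcal R_p\circ\mathcal F_N$.

The threshold does not depend on the marginals. The proof is given in Section 4.2. For smaller $N$, the support condition is only needed near almost every point.

**Proposition 9.** Assume (A), and let $\gamma$ be monotone with $\mathcal L_p(\gamma)=0$. Then $\mu_t$ is absolutely continuous for $t\in(0,1)$. If, for one such $t$, $\mu_t$-a.e. point has a neighborhood on which $1/\mu_t$ is integrable, then $\gamma=\gamma^*$.

*Proof.* Extend $\operatorname{supp}\gamma$ to a maximal monotone graph. On this graph, the formulas $J_t((1-t)x+ty)=x$ and $\bar v_t((1-t)x+ty)=y-x$ define Lipschitz maps on $\mathbb R^d$. Since $\mu_0=(J_t)_\#\mu_t$, the measure $\mu_t$ is absolutely continuous. The measures $\mu_t$ are bi-Lipschitz images of each other, so the hypothesis holds for every $t\in(0,1)$. Choose $t$ with $\bar v_t\in\mathrm T_{\mu_t}$.

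On a ball where $1/\mu_t$ is integrable, convergence in $L^2(\mu_t)$ implies convergence in $L^1$, as in [CH26, Lem 19]. Hence $\bar v_t$ is curl-free there. It follows that $\nabla\bar v_t$ is symmetric $\mu_t$-a.e.

Let $u$ be the map of $\gamma$ and $w=u-\mathrm{Id}$. Differentiating $w=\bar v_t\circ(\mathrm{Id}+tw)$ gives $\nabla w=V(I+t\nabla w)$ a.e., with $V$ symmetric. Then $\nabla w+t\nabla w^{\mathrm T}\nabla w=(I+t\nabla w)^{\mathrm T}V(I+t\nabla w)$ is symmetric. So $\nabla w$ is symmetric, and Lemma 2 applies. ∎

**Remark 10.** Proposition 9 contains [CH26, Thm 16], whose hypotheses imply (A). Indeed, there $\mu_0$ is absolutely continuous and $\mu_t$ is equivalent to Lebesgue measure. Let $\Omega$ be the interior of the domain of the maximal monotone extension. It is convex, and $\mu_0(\Omega)=1$. If $E\subset\Omega$ is $\mu_0$-null, then $J_t^{-1}(E)$ is Lebesgue-null, and so is $E=J_t(J_t^{-1}(E))$.

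### 4.2 Sobolev Regularity and Proof of Theorem 8

**Definition 11.** Let $0<\delta\le\varepsilon\le1/10$. A Borel map $u$ on an open convex set containing $B_6$ is *$(\varepsilon,\delta)$-flat* if:

(i) $u$ is $N$-cyclically monotone for some $N\ge1/\delta$;

(ii) $\|u(x)-x\|\le\varepsilon$ for all $x\in B_6$;

(iii) there is a finite measure $\nu$ on its domain such that, on $B_6$, both $\nu$ and $u_\#\nu$ have densities with values in $[e^{-\delta},e^\delta]$.

**Theorem 12.** For every $p\in[1,\infty)$ there are $\varepsilon,\delta,C$, depending only on $d$ and $p$, such that every $(\varepsilon,\delta)$-flat map lies in $W^{1,p}(B_1)$ and satisfies $\|\nabla u\|_{L^p(B_1)}\le C$.

The proof is in Appendix A. It adapts Caffarelli's perturbation method for $W^{2,p}$ estimates [C90] to maps that have no potential. Starting such an estimate at points of differentiability is the strategy of the partial regularity theory for optimal maps [DF15, CF17].

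*Proof of Theorem 8.* Take $\varepsilon,\delta$ from Theorem 12 with $p=2$. Choose $N_0\ge1/\delta$ such that $\tau=\tan(\pi/N_0)$ satisfies
$$
8\tau<\varepsilon,\qquad d\,|\log(1-8\tau)|<\delta .
$$
By compactness, we may assume that $\eta_n\to\eta$, and we must show that $\eta$ is optimal. Each point of $\operatorname{supp}\eta$ is a limit of points of $\operatorname{supp}\eta_n$, so $\eta$ is $N$-cyclically monotone. Let $u_n$ and $u$ be the maps of $\eta_n$ and $\eta$. Then $u_n\to u$ in $\mu_0$-measure [AGS08, Lem 5.4.1], and a.e. on $\Omega$ after passing to a subsequence.

Let $x_0\in\Omega$ be a point of differentiability of $u$ such that $x_0$ is regular for $\mu_0$ and $y_0=u(x_0)$ is regular for $\mu_1$. Denote the two local densities by $\rho_0$ and $\rho_1$.

**Step 1: A uniform Sobolev bound near $x_0$.** By Lemma 4(ii), $\nabla u(x_0)=S+K$ is invertible. By Lemma 3, $S$ is positive definite, and $\hat K=S^{-1/2}KS^{-1/2}$ has norm at most $\tau$. For $r>0$ put
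$$
\hat u(\xi)=r^{-1}S^{-1/2}\big(u(x_0+rS^{-1/2}\xi)-y_0\big).
$$
Define $\hat u_n$ by the same formula with $u_n$ in place of $u$. These maps are $N$-cyclically monotone. As $r\to0$, $\hat u$ tends to $I+\hat K$ uniformly on $B_7$. Hence $\|\hat u-\mathrm{Id}\|\le8\tau$ on $B_7$ for small $r$.

Let $\nu$ be the measure with density $\rho_0(x_0+rS^{-1/2}\xi)/\rho_0(x_0)$, which is a multiple of an affine image of $\mu_0$. Then $\hat u_\#\nu=(\hat u_n)_\#\nu$. For small $r$, this measure has on $B_7$ the density
$$
q\,\frac{\rho_1(y_0+rS^{1/2}\,\cdot\,)}{\rho_1(y_0)},\qquad q=\det S\,\frac{\rho_1(y_0)}{\rho_0(x_0)} .
$$
Lemma 4(i) gives $\hat u^{-1}(B_{1-8\tau})\subset B_1\subset\hat u^{-1}(B_{1+8\tau})$. Taking $\nu$-measures and letting $r\to0$ yields $q(1-8\tau)^d\le1\le q(1+8\tau)^d$. Thus $|\log q|<\delta$, and condition (iii) of Definition 11 holds for small $r$.

Fix such an $r$. By Lemma 4(iii), $\|\hat u_n-\mathrm{Id}\|\le\varepsilon$ on $B_6$ for large $n$, so $\hat u_n$ is $(\varepsilon,\delta)$-flat. By Theorem 12, the maps $u_n$ with $n$ large are bounded in $W^{1,2}\cap L^\infty$ on the ellipsoid $E=x_0+rS^{-1/2}B_1$. Moreover, $\rho_0\ge c>0$ a.e. on $E$.

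**Step 2: The curl vanishes near $x_0$.** Put $w_n=u_n-\mathrm{Id}$. Since $\mathcal L_p(\eta_n)\to0$, there are $t_n\in(0,1)$ and $\varphi_n\in C_c^\infty(\mathbb R^d)$ such that, with $T_n=\mathrm{Id}+t_nw_n$,
$$
R_n:=w_n-(\nabla\varphi_n)\circ T_n\to0\quad\text{in }L^2(\mu_0),\text{ hence in }L^2(E).
$$
Let $\xi\in C_c^\infty(E;\mathbb R^d)$ be divergence-free. The Sobolev chain rule gives
$$
\langle R_n,\nabla T_n\,\xi\rangle=\langle w_n,\xi\rangle+\Big\langle\nabla\Big(\frac{t_n}2\|w_n\|^2-\varphi_n\circ T_n\Big),\xi\Big\rangle .
$$
The last term integrates to zero. Therefore
$$
\Big|\int_E\langle w_n,\xi\rangle\,dx\Big|\le\|R_n\|_{L^2(E)}\,\|\nabla T_n\,\xi\|_{L^2(E)}\to0 .
$$
By bounded convergence, $\int_E\langle u-\mathrm{Id},\xi\rangle\,dx=0$. Choosing $\xi=\partial_j\zeta\,e_i-\partial_i\zeta\,e_j$ with $\zeta\in C_c^\infty(E)$ shows that $Du$ is symmetric on $E$.

**Step 3: Conclusion.** By (B), a.e. point of $\Omega$ is either an admissible point $x_0$ or belongs to $u^{-1}(Z)$. Countably many of the ellipsoids $E$ cover the points of the first kind, and Lemma 6 treats those of the second kind. So $\nabla u$ is symmetric a.e., and $\eta=\gamma^*$ by Lemma 2.

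Finally, $\gamma^*$ is a fixed point, because it is the unique minimizer of $\mathcal C$ and no step increases $\mathcal C$. For any fixed point $\gamma$, Lemma 1(ii) lets us apply the result to the constant sequence $\eta_n=\gamma$. ∎

### 4.3 Convergence of the Iterates

Theorem 8 also gives convergence when the minibatch step is run to completion.

**Corollary 13.** Assume (A), (B) and $N\ge N_0(d)$. Let $\gamma_{n+1}\in\mathcal R_p(\eta_n)$, where $\eta_n$ is either $\mathcal F_N(\gamma_n)$ or a limit point of the iterates $(\mathcal F_N^k(\gamma_n))_k$. If the second choice is made infinitely often, then $\gamma_n\to\gamma^*$ in $W_2$ for every $\gamma_0$.

*Proof.* By (2), $\mathcal C(\gamma_{n+1})\le\mathcal C(\eta_n)-\mathcal L_p(\eta_n)\le\mathcal C(\gamma_n)-\mathcal L_p(\eta_n)$. Thus $\mathcal L_p(\eta_n)\to0$. By Lemma 1(i), infinitely many $\eta_n$ are $N$-cyclically monotone, and by Theorem 8 these converge to $\gamma^*$. So $\mathcal C(\gamma_n)$ decreases to $\mathcal C(\gamma^*)$, and every limit point of $(\gamma_n)_n$ is optimal. ∎

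## 5 Examples

All couplings in this section satisfy $\mathcal F_N(\gamma)=\gamma$ for every tie-breaking rule, and $\mathcal L_p(\gamma)=0$. By Lemma 1(iii), they are limit points of both algorithms.

**Example 14 (Theorem 5 is sharp).** Let $d>N$ and $1-2/N<a<1$, and take indices modulo $d$. Put
$$
x_k=e_k,\qquad y_k=a\,e_k+e_{k+1}-\sum_{j=1}^{N-1}e_{k-j},\qquad\gamma=\frac1d\sum_k\delta_{(x_k,y_k)} .
$$
Then $\langle x_l,y_k\rangle=f(l-k)$, where $f(0)=a$, $f(1)=1$, $f(-j)=-1$ for $1\le j\le N-1$, and $f=0$ otherwise.

A cycle of a permutation of a batch is a closed walk modulo $d$. Suppose that it has $\ell$ nonzero steps, with $2\le\ell\le N$. If $\ell-1$ of them equal $1$, the remaining one equals $-(\ell-1)$, and the values of $f$ add up to $\ell-2$. In all other cases they add up to at most $\ell-2$. Since $\ell-2<\ell a$, optimal permutations leave the batch unchanged. The points $(1-t)x_k+ty_k$ are distinct by monotonicity, so $\mathcal L_p(\gamma)=0$.

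As $f\le1$, matching $x_{k+1}$ with $y_k$ is optimal. The mean of $f$ is $\bar f=(a+2-N)/d$, and therefore
$$
\frac{\mathcal C(\gamma)-W_2^2}{\mathcal C(\mu_0\otimes\mu_1)-W_2^2}=\frac{1-a}{1-\bar f}.
$$
This tends to $2/N$ as $d\to\infty$ and $a\to1-2/N$.

In the remaining examples, $d=2$ and $J(x_1,x_2)=(-x_2,x_1)$. We use the following estimate. If $w$ is $\frac1{4N}$-Lipschitz and $z_1,\dots,z_\ell$ is a cycle with $\ell\le N$ and $\Delta_i=z_i-z_{i+1}$, then
$$
\sum_i\langle z_i+w(z_i),\Delta_i\rangle=\frac12\sum_i\|\Delta_i\|^2+\sum_i\langle w(z_i)-w(z_1),\Delta_i\rangle\ge\frac14\sum_i\|\Delta_i\|^2. \tag{4}
$$

**Example 15 (The batch size and continuity matter).** Let $\mu_0=\mathcal N(0,I)$. Let $c:\mathbb R\to\mathbb R$ be bounded, continuous and strictly increasing, with $c'=0$ a.e. Put
$$
u(x)=ax+\kappa Jx+c(x_1)e_1,\qquad\gamma=(\mathrm{Id},u)_\#\mu_0,\qquad\mu_1=u_\#\mu_0,
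$$
with one of two choices of parameters.

(a) Take $N=2$, $a=0$ and $\kappa=1$. Then $\langle u(x)-u(x'),x-x'\rangle>0$ whenever $x_1\ne x_1'$. The map $u$ preserves area, and $\mu_1$ has the continuous, positive and bounded density $\rho_0(y_2,c(y_2)-y_1)$. So (A) and (B) hold.

(b) Take any $N\ge2$, $a=1$ and $\kappa=1/(4N)$. Since $c(x_1)e_1$ is the gradient of a convex function, the lower bound (4) also holds for $u$. The map $u$ is a homeomorphism with Lipschitz inverse, so $\mu_1$ has full support and a bounded density.

In both cases, the identity is almost surely the only optimal permutation of a batch. Fix $t\in(0,1)$, and put $b=1-t+ta$ and $e=(b,t\kappa)$. Then
$$
\langle(1-t)x+tu(x),e\rangle=(b^2+t^2\kappa^2)x_1+tb\,c(x_1)=:g(x_1).
$$
Let $H_0$ be a Borel null set carrying the measure $Dc$. The set $H=g(H_0)$ meets every interval in positive measure, because $|H\cap g(I)|=tb\,Dc(I)>0$ for every interval $I$. On the other hand, $\mu_t(\{z:\langle z,e\rangle\in H\})=0$. Lemma 20 in Appendix B gives $\mathrm T_{\mu_t}=L^2(\mu_t)$, so $\mathcal L_p(\gamma)=0$.

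However, $\nabla u=aI+\kappa J$ a.e., so $\gamma$ is not optimal. Case (a) shows that $N_0(2)\ge3$. Case (b) shows that boundedness and full support cannot replace (B), whatever the batch size.

**Example 16 (Connectedness is not enough).** In polar coordinates, let $\mu_0$ be uniform on $\Omega=\{1<\|x\|<2,\ \alpha<\vartheta<2\pi\}$ with $\alpha>0$. Let $\kappa=1/(4N)$ and $w=\kappa\nabla\vartheta=\kappa Jx/\|x\|^2$. Put $u=\mathrm{Id}+w$, $\gamma=(\mathrm{Id},u)_\#\mu_0$ and $\mu_1=u_\#\mu_0$. The field $w$ is $\kappa$-Lipschitz on $\{\|x\|\ge1\}$, so (4) gives $\mathcal F_N(\gamma)=\gamma$.

The map $T_t=\mathrm{Id}+tw$ is a diffeomorphism near $\bar\Omega$. Choose $\varphi_t\in C_c^\infty(\mathbb R^2)$ with $\varphi_t\circ T_t=\kappa\vartheta+\frac t2\|w\|^2$ near $\bar\Omega$. Differentiation gives $(\nabla\varphi_t)\circ T_t=w$, so $\mathcal L_p(\gamma)=0$.

Now take fine polygons along the arc $\|x\|=1$, $\alpha\le\vartheta\le2\pi$, closed by one jump across the gap. The sums $\sum_i\langle u(z_i),z_{i+1}-z_i\rangle$ tend to a limit of at least $\kappa(2\pi-\alpha)-2\alpha$. This is positive for small $\alpha$, so $\gamma$ is not optimal.

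Here every $\mu_t$ has a smooth density, bounded above and below, on a connected open set. Hence convexity in (A) cannot be weakened to connectedness. The example also shows that the relaxation to connected sets suggested in [CH26, Rem 17] does not hold as stated.

## 6 Conclusions

Under (A), the fixed points of gradient-constrained reflow with minibatch OT can be identified from the marginals alone. For thin targets, any batch size suffices and the iterates converge. For almost everywhere continuous densities, a batch size depending only on the dimension makes the optimal plan the unique fixed point. For arbitrary marginals, every limit point achieves at least the fraction $1-2/N$ of the possible cost reduction relative to the independent coupling.

**Open Questions, Future Work and Limitations.** The constant $N_0(d)$ comes from a compactness argument and is not explicit. We do not know whether it must grow with $d$.

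For targets that are not thin, we have not proved that the unmodified Algorithm 2 converges. Its iterates are only approximately $N$-cyclically monotone, while Theorem 12 needs the exact property. This is why Corollary 13 contains an inner loop. Uniqueness of limit points for general marginals also remains open. As in [CH26], all minimization problems are assumed to be solved exactly.

## Appendix A: Proof of Theorem 12

In this appendix, $C$ denotes constants that depend only on $d$. Total variations are taken with respect to the operator norm. For $r>0$ and $\det M=1$, put
$$
u_{x,r,M}(\xi)=r^{-1}M^{\mathrm T}\big(u(x+rM\xi)-u(x)\big),\qquad E(x,r,M)=x+rMB_1 .
$$
This rescaling preserves $N$-cyclical monotonicity, and
$$
(u_{x,r,M})_{\xi,r',M'}=u_{x+rM\xi,\;rr',\;MM'},\qquad\nabla u(x+rM\xi)=M^{-\mathrm T}\,\nabla u_{x,r,M}(\xi)\,M^{-1}. \tag{5}
$$
The measures $Du$ transform accordingly. Condition (iii) of Definition 11 is preserved whenever $x+rMB_6$ and $u(x)+rM^{-\mathrm T}B_6$ lie in $B_6$, because both changes of variables scale volume by $r^d$.

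**Lemma 17.** If $u$ is $(\varepsilon,\delta)$-flat, then $|Du-I\,dx|(B_4)\le C\sqrt\varepsilon$.

*Proof.* Since $N\ge1/\delta\ge10$, we have $\tau:=\tan(\pi/N)\le4\varepsilon$. At a.e. point of $B_5$, write $\nabla u=S+K$. Lemmas 4(ii) and 3 give
$$
e^{-2\delta}\le\det\nabla u\le(1+\tau^2)^{d/2}\det S,\qquad\|K\|\le\tau\|S\| .
$$
Let $\lambda_i>0$ be the eigenvalues of $S$, and put $F=\sum_i(\lambda_i-1-\log\lambda_i)\ge0$. Then $F\le\operatorname{tr}\nabla u-d+C\varepsilon$. Take a cutoff $0\le\zeta\in C_c^\infty(B_5)$ with $\zeta=1$ on $B_4$. By Lemma 2, $|D^su|\le\operatorname{tr}D^su$. Hence
$$
\int\zeta F\,dx+\int\zeta\,d|D^su|\le-\int\langle\nabla\zeta,u-\mathrm{Id}\rangle\,dx+C\varepsilon\le C\varepsilon .
$$
The claim follows from $\|S-I\|\le C(F+\sqrt F)$, Cauchy–Schwarz and the bound on $K$. ∎

We use the interior regularity theorem of Pogorelov and Calabi in the following form, see [Fi17, Ch. 3]. Let $\Sigma$ be open and convex with $B_1\subset\Sigma\subset B_3$. A convex Alexandrov solution of $\det D^2\psi=1$ in $\Sigma$ with zero boundary values is smooth. Its derivatives at $x$ are bounded in terms of their order, $d$ and $\operatorname{dist}(x,\partial\Sigma)$.

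**Lemma 18.** There are $\theta,\varepsilon_1\in(0,1/12]$, depending only on $d$, such that for each $\varepsilon\le\varepsilon_1$ there is $\delta(\varepsilon)\in(0,\varepsilon]$ with the following property. If $u$ is $(\varepsilon,\delta(\varepsilon))$-flat and $x\in B_1$, then $u_{x,\theta,M}$ is $(\varepsilon,\delta(\varepsilon))$-flat for some $M$ with $\det M=1$ and $\|M^{\pm1}\|\le3/2$.

*Proof.* The constants $\theta,\varepsilon_1$ are fixed in Steps 2 and 3. Suppose that the claim fails for some $\varepsilon\le\varepsilon_1$. Then it fails for $(\varepsilon,\delta_n)$-flat maps $u_n$ at points $x_n\in B_1$, with $\delta_n\to0$. By Lemma 17, we may assume that $u_n$ converges a.e. on $B_4$ and that $x_n\to\bar x$.

On the set of convergence, the limit is $m$-cyclically monotone for every $m$. By Rockafellar's theorem, it equals $\nabla\varphi$ a.e. for a convex function $\varphi$ on $B_4$ with $\varphi(0)=0$. The function $h=\varphi-\frac12\|\cdot\|^2$ is $\varepsilon$-Lipschitz, so $|h|\le4\varepsilon$.

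**Step 1: The limit equation.** By Lemma 4(i), $u_n^{-1}(B_{7/2})\subset B_4$. Passing to the limit in Definition 11(iii) gives
$$
\int_{B_4}\zeta(\nabla\varphi)\,dx=\int\zeta\,dy\qquad\text{for all }\zeta\in C_c(B_{7/2}). \tag{6}
$$
For compact $Q\subset B_3$, we have $\partial\varphi(Q)\subset B_{7/2}$. So (6) gives $|\partial\varphi(Q)|=|\{x\in B_4:\nabla\varphi(x)\in\partial\varphi(Q)\}|$. The latter set contains almost all of $Q$. Its points outside $Q$ are mapped to slopes that support $\varphi$ at two distinct points. Such slopes form a null set, so by (6) these points also form a null set. Hence $|\partial\varphi(Q)|=|Q|$, that is, $\det D^2\varphi=1$ in $B_3$ in the Alexandrov sense.

**Step 2: A linear estimate.** For $\varepsilon_1\le1/100$, the convex set $\{\varphi<4\}$ lies between $B_{2.8}$ and $B_{2.9}$. Hence $\varphi$ is smooth on $B_{5/2}$, with $\|\varphi\|_{C^4(B_{5/2})}\le C$ and $D^2\varphi\ge I/C$. There,
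$$
0=\log\det(I+D^2h)=\operatorname{tr}(A\,D^2h),\qquad A=\int_0^1(I+sD^2h)^{-1}\,ds .
$$
The matrix $A$ is uniformly elliptic and bounded in $C^2$. Schauder's estimates give $\|h\|_{C^3(\bar B_2)}\le C\varepsilon$. Put $M=D^2\varphi(\bar x)^{-1/2}$. Then $\det M=1$, and $\|M^{\pm1}\|\le3/2$ if $\varepsilon_1$ is small.

**Step 3: Return to $u_n$.** For $\theta\le1/12$, the sets $x_n+\theta MB_6$ and $u_n(x_n)+\theta M^{-\mathrm T}B_6$ lie in $B_2$. Taylor's formula gives
$$
\|(\nabla\varphi)_{\bar x,\theta,M}-\mathrm{Id}\|\le C\theta\varepsilon\quad\text{on }B_6 ,
$$
with $C$ independent of $\theta$ and $\varepsilon$. Fix $\theta$ with $C\theta\le1/2$. By Lemma 4(iii), $u_n\to\nabla\varphi$ uniformly on $\bar B_2$. So $(u_n)_{x_n,\theta,M}$ is $(\varepsilon,\delta_n)$-flat for large $n$, a contradiction. ∎

From now on, *flat* means $(\varepsilon,\delta(\varepsilon))$-flat. We write $\operatorname{lip}u(x)=\limsup_{x'\to x}\|u(x')-u(x)\|/\|x'-x\|$.

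**Lemma 19.** There are $\varepsilon_2\le\varepsilon_1$ and $C_0$, depending only on $d$, such that the following holds for $\varepsilon\le\varepsilon_2$. For every flat $u$, there are at most countably many triples $(x_j,r_j,M_j)$ such that:

(i) $u_{x_j,r_j,M_j}$ is flat and $\|M_j^{\pm1}\|\le3$;

(ii) $\sum_jr_j^d\le C_0\sqrt\varepsilon$;

(iii) $\operatorname{lip}u\le C_0$ on $B_1\setminus\bigcup_jE(x_j,r_j,M_j)$.

*Proof.* Fix $x\in B_1$. Apply Lemma 18 first to $u$ at $x$, and then repeatedly to the rescaled map at the origin. By (5), this gives matrices $M_0=I,M_1,M_2,\dots$ such that $u_{x,\theta^k,M_k}$ is flat and $\|(M_{k-1}^{-1}M_k)^{\pm1}\|\le3/2$ for all $k\ge1$.

Call $x$ *good* if $\|M_k^{\pm1}\|\le2$ for all $k$. For such $x$, let $\theta^{k+1}\le\|x'-x\|<\theta^k$ with $k\ge1$. Then $\theta^{-k}M_k^{-1}(x'-x)\in B_2$, and flatness gives $\|u(x')-u(x)\|\le6\theta^k$. So $\operatorname{lip}u(x)\le6/\theta$.

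If $x$ is not good, let $k$ be the first index at which the bound fails. Put $r=\theta^k$ and $M=M_k$. Then $\|M^{\pm1}\|\le3$, so $B_{r/3}(x)\subset E(x,r,M)$. The matrix $P=(MM^{\mathrm T})^{-1}$ has an eigenvalue outside $[1/4,4]$, so $\|P-I\|\ge3/4$. By (5) and Lemma 17,
$$
|Du-P\,dx|(E(x,r,M))\le Cr^d\sqrt\varepsilon .
$$
For $\varepsilon_2$ small, it follows that
$$
|Du-I\,dx|(B_{r/15}(x))\ge\tfrac34|B_{r/15}|-Cr^d\sqrt\varepsilon\ge\tfrac12|B_{r/15}| . \tag{7}
$$
Vitali's covering lemma selects disjoint balls $B_{r_j/15}(x_j)\subset B_2$ such that the balls $B_{r_j/3}(x_j)$ cover all points that are not good. This gives (i) and (iii). Summing (7) and applying Lemma 17 to $u$ gives (ii). ∎

*Proof of Theorem 12.* Choose $\varepsilon\le\varepsilon_2$ such that $\beta=C_0\sqrt\varepsilon$ satisfies $9^p\beta\le1/2$, and put $\delta=\delta(\varepsilon)$. Let $\mathcal G_1$ be the family that Lemma 19 gives for $u$. To obtain $\mathcal G_{m+1}$, apply Lemma 19 to $u_{x,r,M}$ for each $(x,r,M)\in\mathcal G_m$, and compose the rescalings by (5).

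By induction, each $(x,r,M)\in\mathcal G_m$ gives a flat map, $\|M^{\pm1}\|\le3^m$, and $\sum_{\mathcal G_m}r^d\le\beta^m$. Let $U_0=B_1$ and $U_m=\bigcup_{\mathcal G_m}E(x,r,M)$. Then (5) and Lemmas 17 and 19 yield
$$
|U_m|\le C\beta^m,\qquad|Du|(U_m)\le C(9\beta)^m,\qquad\operatorname{lip}u\le C_09^m\ \text{ on }U_m\setminus U_{m+1}.
$$
Almost every point of $B_1$ lies in some $U_m\setminus U_{m+1}$. Hence
$$
\int_{B_1}\|\nabla u\|^p\,dx\le C\,C_0^p\sum_{m\ge0}(9^p\beta)^m\le2C\,C_0^p .
$$

It remains to exclude a singular part. If $\operatorname{lip}u(x)<\infty$, testing the nonnegative measure $\operatorname{div}u$ with a cutoff gives
$$
|D^su|(B_\rho(x))\le(\operatorname{div}u)(B_\rho(x))\le C\rho^{d-1}\sup_{B_{2\rho}(x)}\|u-u(x)\|=O(\rho^d).
$$
A singular measure is concentrated on points of infinite Lebesgue density, so $|D^su|$ gives no mass to such $x$. Since $\operatorname{lip}u<\infty$ on $B_1\setminus U_m$, we obtain $|D^su|(B_1)\le|Du|(U_m)\to0$. ∎

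## Appendix B: A Degenerate Tangent Space

The following construction is the classical one behind non-closable Dirichlet forms on the line. In Example 15, it is applied after a rotation.

**Lemma 20.** Let $\mu$ be an absolutely continuous probability measure on $\mathbb R^2$. Suppose that $\mu(H\times\mathbb R)=0$ for a Borel set $H$ which meets every interval in positive measure. Then $\mathrm T_\mu=L^2(\mu;\mathbb R^2)$.

*Proof.* By cutoff and mollification, $\mathrm T_\mu$ contains the gradients of bounded Lipschitz functions.

On each interval $I=[j/k,(j+1)/k]$, let $\psi_k$ vanish at the endpoints and have derivative $1$ on $I\setminus H$ and $-|I\setminus H|/|I\cap H|$ on $I\cap H$. Then $\psi_k$ is locally Lipschitz and $|\psi_k|\le1/k$. For $\phi\in C_c^\infty(\mathbb R^2)$, we have $\mu$-a.e.
$$
\nabla\big(\phi\,\psi_k(z_1)\big)=\phi\,e_1+\psi_k\nabla\phi ,
$$
which converges to $\phi\,e_1$ in $L^2(\mu)$. By density, $\mathrm T_\mu$ contains every square-integrable multiple of $e_1$.

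Finally, $\Phi(z)=\int_{-\infty}^{z_2}\phi(z_1,s)\,ds$ is bounded and Lipschitz. Hence $\phi\,e_2=\nabla\Phi-\partial_1\Phi\,e_1\in\mathrm T_\mu$. ∎
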